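\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bk}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}

\title{A Short Proof of Effective Counting in Sphere Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kontorovich--Lutsko asymptotic formula for the
number of spheres of bounded bend in a bounded or periodic Kleinian packing of
$\mathbb S^n$. The proof improves the factor $2/(n+3)$ in their error exponent
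to $2/(n+2)$, and needs no hypothesis on nonspherical representations. As in
recent work of Edwards on circle packings, we continue the Dirichlet series of
the radii by means of the resolvent of the Laplacian. The new step is to write
this series, using Green's formula, as a matrix coefficient of the resolvent
between two explicit $L^2$ functions. The estimate needed for counting is then
the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to derive the effective sphere counting theorem of Kontorovich and
Lutsko \cite{KL} from Green's formula, the spectral theorem, and Mellin
inversion. Let $n\ge2$. A packing $\cP$ of
$\mathbb S^n=\R^n\cup\{\infty\}=\partial\HH^{n+1}$ consists of infinitely many
disjoint open round balls with dense union. We index the balls $B_S$ by their
boundary spheres $S$. The packing is \emph{Kleinian} \cite{KK} if its residual
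set $\Lambda=\mathbb S^n\setminus\bigcup_SB_S$ is the limit set of a discrete,
geometrically finite group $\Gamma$ of isometries of $\HH^{n+1}$. Write $\delta$
for the Hausdorff dimension of $\Lambda$.

A sphere of Euclidean radius $r_S>0$ has bend $b(S)=\pm1/r_S$, the sign being
negative when $\infty\in B_S$. Hyperplanes have bend $0$. We wish to estimate
\[
 N_\cP(T):=\#\{S\in\cP:b(S)<T\}.
\]
This number is finite when $\cP$ is \emph{bounded}, that is, when $\infty$ lies
in one of the balls. We call $\cP$ \emph{periodic} if $\Gamma$ contains a
nontrivial group $L$ of translations with $\Lambda\cap\R^n$ compact modulo $L$.
In that case $N_\cP(T)$ counts spheres modulo $L$.

For Apollonian circle packings, Boyd \cite{Boyd} found the exponent of growth of
$N_\cP$, and Kontorovich--Oh \cite{KO} found its asymptotics. Power savings are
due to Vinogradov \cite{Vin} and Lee--Oh \cite{LO}. The size of the saving is
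governed by the Laplacian on $L^2(\Gamma\bk\HH^{n+1})$, whose spectrum below
$n^2/4$ is a finite set of eigenvalues. Ignoring multiplicities, we write these
as $s_j(n-s_j)$, with
\begin{equation}\label{eq:sj}
 \delta=s_0>s_1>\dots>s_k>n/2.
\end{equation}
The main result of \cite{KL} is the following.

\begin{theorem}[Kontorovich--Lutsko]\label{thm:KL}
Let $\cP$ be a bounded or periodic Kleinian packing. There is a constant
$c_\cP>0$ such that, as $T\to\infty$,
\begin{align*}
 N_\cP(T)&=c_\cP T^\delta\big(1+O(T^{-\eta})\big),
   &\eta&=\tfrac2{n+3}(\delta-s_1),&&\text{if }k\ge1,\\
 N_\cP(T)&=c_\cP T^\delta\big(1+O(T^{-\eta}(\log T)^{2/(n+3)})\big),
   &\eta&=\tfrac2{n+3}(\delta-\tfrac n2),&&\text{if }k=0.
\end{align*}
\end{theorem}

Our argument gives a stronger statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $\cP$ be a bounded or periodic Kleinian packing. There are real constants
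$c_0>0$ and $c_1,\dots,c_k$ such that, as $T\to\infty$,
\begin{equation}\label{eq:main}
 N_\cP(T)=\sum_{j=0}^kc_jT^{s_j}
 +O\big(T^{\delta-\eta_0}(\log T)^{2/(n+2)}\big),
 \qquad \eta_0=\tfrac2{n+2}(\delta-\tfrac n2).
\end{equation}
\end{theorem}

Theorem \ref{thm:KL} follows with $c_\cP=c_0$, because $\eta_0>\eta$ in both
cases, and $\delta-s_1>\eta$ when $k\ge1$. For the full symmetry group of an
Apollonian packing one has $k=0$ \cite{KKL}, so that $\eta\approx0.122$ and
$\eta_0\approx0.153$.

\begin{remark}
For bounded packings with $n=2$, Theorem \ref{thm:main} was recently proved by
Edwards \cite{Edw}, with the smaller factor $(\log T)^{1/4}$. He also proves a
mean square estimate, which we do not consider. Remark \ref{rmk:loglog} lowers
our logarithmic factor to $(\log\log T)^{2/(n+2)}$.
\end{remark}

\begin{remark}
It is assumed in \cite{KL} that no nonspherical complementary series occurs in
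$L^2(\Gamma\bk\mathrm{SO}(n+1,1))$. We do not need this. Our proof also applies
when $n=1$, provided that $\delta>1/2$, as \eqref{eq:sj} requires.
\end{remark}

\begin{remark}
The proof in \cite{KL} is written for bounded packings, with the comment that an
unbounded packing can be counted in a period or in another bounded region. We
treat periods in \S\ref{sec:periodic} and make no claim for other regions. Some
regularity hypothesis would be needed there, since an arbitrary subfamily of the
balls in a bounded set can be cut out by a bounded open set.
\end{remark}

\subsection{Ideas in the Proof}\

\textbf{Previous Approaches:} Kontorovich and Lutsko work on the group
$\mathrm{SO}(n+1,1)$. They introduce coordinates adapted to the bend, and compute
the Haar measure and the Casimir operator in them. After truncating and
smoothing, they obtain an operator identity expressing the counting function at
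scale $T$ through its values at two fixed scales.

Edwards \cite{Edw} works on $\Gamma\bk\HH^3$. He writes the Dirichlet series
\[
 \zeta(s):=\sum_{S\in\cP}r_S^{\,s}
\]
as the period of an Eisenstein series over a totally geodesic surface, continues
it using the resolvent, and shifts a contour. His is the closest earlier work,
and our proof has the same outline. The continuation of an Eisenstein series by
applying the resolvent to a cut-off is classical; see \cite{CdV}, and \cite{GM}
for infinite volume. The main difficulty in this approach is that the period is
not a bounded functional on $L^2$. Edwards deals with it by proving a trace
theorem on $H^1$, attaching a spectral measure to the period, and bounding this
measure in unit windows. The last step uses a point-pair kernel, the wave
propagator of $\HH^3$, and a pre-trace formula for sums of functions of the
distance to the hyperplanes.

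\textbf{New Idea:} We only ever take the period of an eigenfunction, and on
eigenfunctions the period is given by an $L^2$ function. Let $\rho$ be the
distance to the hyperplane over $S$, put $\nu=s-n/2$, and cut off
$\sinh(\nu\rho)/\nu$ to the unit collar on the side of $B_S$. This function has
value $0$ and normal derivative $1$ on the hyperplane. Applying $\Delta-s(n-s)$
to it gives a function $\Psi_s$, and by Green's formula, integrating against
$\Psi_s$ computes the period.

Two facts make $\Psi_s$ useful. The terms of size $|\nu|$ cancel, so $\Psi_s$ is
bounded uniformly in $\operatorname{Im}s$. Also, the collars are disjoint and
have finite total volume modulo $\Gamma$, so $\Psi_s$ is in $L^2$. We arrive at
the identity
\[
 \zeta(s)=I(s)^{-1}\big(R(s)F_s,\Psi_s\big),
\]
where $I$ is a Beta integral, $R$ is the resolvent, and $F_s$ is explicit. The
bound for $\zeta$ now follows from the operator norm of $R(s)$. No trace theorem,
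spectral window estimate, or integral kernel is needed, and the argument is the
same in every dimension, with or without cusps and torsion.

\subsection{Organization}
Section \ref{sec:prelim} lists the standard facts that we use. In Section
\ref{sec:packings} we construct $\Psi_s$, and in Section \ref{sec:counting} we
prove Theorem \ref{thm:main} for bounded packings. Section \ref{sec:periodic}
treats periodic packings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Facts}
We use the model $\HH=\HH^{n+1}=\{z=(x,y):x\in\R^n,\ y>0\}$, with
\[
 dV=\frac{dx\,dy}{y^{n+1}},\qquad
 \Delta=-y^2\big(\partial_{x_1}^2+\dots+\partial_{x_n}^2+\partial_y^2\big)
 +(n-1)y\,\partial_y .
\]
Throughout,
\[
 s=\sigma+it,\qquad \nu=s-n/2,\qquad \lambda=s(n-s)=n^2/4-\nu^2,
\]
so that $\Delta y^s=\lambda y^s$. Put $M=\Gamma\bk\HH$ and
$\Omega=\mathbb S^n\setminus\Lambda$. Functions on $M$ are $\Gamma$-invariant
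functions on $\HH$. We write $\|\cdot\|$ for the norm of $L^2(M)$, and
$(g,h)=\int_Mgh\,dV$ for the \emph{bilinear} pairing. For a function $h$ on
$\HH$, put $h^\Gamma(z)=\sum_{\gamma\in\Gamma}h(\gamma z)$. Unfolding gives
$(h^\Gamma,g)=\int_\HH hg\,dV$ whenever the last integral converges absolutely.
Implied constants may depend on $\cP$, $\Gamma$, and our fixed cut-off functions.

We use the following known facts.
\begin{enumerate}
\item[(A)] The group $\Gamma$ acts properly discontinuously on $\HH\cup\Omega$.
The closed unit neighborhood of the convex hull of $\Lambda$ has finite volume
modulo $\Gamma$ \cite{Bow}.
\item[(B)] One has $n-1<\delta<n$. The upper bound is in \cite{Sul84,Tuk}. The
lower bound is \cite[Proposition 2]{DOP} applied to the stabilizer of a ball,
which is a lattice in dimension $n$ \cite{KK}.
\item[(C)] The operator $\Delta$ is self-adjoint on the space of $g\in L^2(M)$
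whose distributional Laplacian is in $L^2(M)$ \cite{Str}. Its spectrum below
$n^2/4$ is the finite set described in \eqref{eq:sj} \cite{LP,Pat,Sul87}.
\end{enumerate}
When $\Gamma$ has torsion, (C) follows by passing to a torsion-free normal
subgroup of finite index and restricting to $\Gamma$-invariant functions.

\subsection{The Resolvent}
For $\sigma>n/2$, let $R(s)=(\Delta-\lambda)^{-1}$ on $L^2(M)$, and put
\[
 d(s):=\min\{\sigma-n/2,\ |s-s_0|,\dots,|s-s_k|\}.
\]

\begin{lemma}\label{lem:resolvent}
The resolvent $R(s)$ is holomorphic in $\sigma>n/2$ apart from simple poles at
$s_0,\dots,s_k$, and its operator norm is at most $1/(|\nu|\,d(s))$.
\end{lemma}

\begin{proof}
Each point of the spectrum has the form $n^2/4-\mu^2$, with $\mu\in i\R$ or
$\mu=s_j-n/2$. Its distance from $\lambda$ is $|\nu-\mu|\,|\nu+\mu|$. Both
factors are at least $d(s)$, and one is at least $|\nu|$, since their sum is at
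least $2|\nu|$. The bound now follows from the spectral theorem. The poles are
simple because the eigenvalues in question are isolated and $d\lambda/ds\ne0$.
\end{proof}

\section{The Collars of a Kleinian Packing}\label{sec:packings}

Until \S\ref{sec:periodic}, the packing is bounded. All balls but one are then
disjoint subsets of a bounded set, so comparing volumes shows that $\zeta(s)$
converges absolutely for $\sigma\ge n$.

Let $P_S\subset\HH$ be the hyperplane with ideal boundary $S$, and let $D_S$ be
the open half-space bounded by $P_S$ and $B_S$. The $D_S$ are disjoint, since the
$B_S$ are. They are permuted by $\Gamma$, since the $B_S$ are the components of
$\Omega$. On $D_S$, let $\rho$ denote the distance to $P_S$. We call
$\{z\in D_S:\rho\le1\}$ the \emph{collar} of $S$.

\subsection{Integrating over a Hemisphere}
Let $dA$ denote hyperbolic area on a hypersurface.

\begin{lemma}\label{lem:beta}
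For $\sigma>n-1$ we have $\int_{P_S}y^s\,dA=I(s)\,r_S^{\,s}$, where, in terms of
Euler's Gamma function,
\[
 I(s):=\pi^{n/2}\,\frac{\Gamma(\frac{s-n+1}2)}{\Gamma(\frac{s+1}2)}.
\]
The function $1/I(s)$ is holomorphic for $\sigma>-1$, vanishes at $s=n-1$, and is
$O(|s|^{n/2})$ for $n/2\le\sigma\le n+1$.
\end{lemma}

\begin{proof}
Dilations are isometries of $\HH$, so we may take $r_S=1$. Slicing the unit
hemisphere by height turns the integral into the Beta integral
\[
 \frac{2\pi^{n/2}}{\Gamma(n/2)}\int_0^1y^{s-n}(1-y^2)^{n/2-1}\,dy=I(s).
\]
The bound for $1/I$ follows from Stirling's formula.
\end{proof}

\subsection{The Collar Function}
In normal coordinates about $P_S$, the metric is
$d\rho^2+\cosh^2\!\rho\;g_{P_S}$. Hence a function $w$ of $\rho$ alone satisfies
$\Delta w=-w''-n\tanh\rho\;w'$. Fix a smooth function $\theta$ on $[0,\infty)$
which equals $1$ near $0$ and vanishes on $[1,\infty)$. Define
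\[
 w_s(\rho):=\theta(\rho)\,\frac{\sinh(\nu\rho)}{\nu},\qquad
 u_s(\rho):=(\Delta-\lambda)w_s .
\]
Let $\Psi_s:=u_s(\rho)$ on each $D_S$, and $\Psi_s:=0$ on the rest of $\HH$. This
function is $\Gamma$-invariant.

\begin{proposition}\label{prop:collar}
\leavevmode
\begin{enumerate}
\item[(i)] The map $s\mapsto\Psi_s\in L^2(M)$ is entire. For $\sigma$ in a bounded
interval, we have $\sup|\Psi_s|\ll1$ and $\|\Psi_s\|\ll1$, uniformly in $t$.
\item[(ii)] For $\sigma>n$ and every $S\in\cP$, we have
$\int_{D_S}y^s\,\Psi_s\,dV=I(s)\,r_S^{\,s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\lambda=n^2/4-\nu^2$, the two terms $\nu^2w_s$ in $u_s$ cancel, leaving
\[
 u_s=-2\theta'\cosh(\nu\rho)-\theta''\,\frac{\sinh(\nu\rho)}\nu
 -n\tanh\rho\;w_s'-\frac{n^2}4\,w_s .
\]
For $0\le\rho\le1$, both $\cosh(\nu\rho)$ and its primitive $\sinh(\nu\rho)/\nu$
are entire in $s$ and bounded by $e^{|\operatorname{Re}\nu|}$. Thus
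$s\mapsto u_s\in C[0,1]$ is entire and bounded in vertical strips. Since
$S\subset\Lambda$, each $P_S$ lies in the convex hull of $\Lambda$. So by (A), the
union of the collars, outside which $\Psi_s$ vanishes, has finite volume modulo
$\Gamma$. This proves (i).

(ii) The collar of $S$ is a bounded subset of $\R^{n+1}$. Apply Green's formula to
$y^s$ and $w_s(\rho)$ on $U=D_S\cap\{y>h\}$, where $h>0$ is small. Since
$\Delta y^s=\lambda y^s$, we get
\[
 \int_Uy^s\,u_s\,dV=\int_U\big(y^s\Delta w_s-w_s\Delta y^s\big)\,dV
 =\int_{\partial U}\big(y^s\,\partial w_s-w_s\,\partial y^s\big)\,dA,
\]
where $\partial$ is the derivative along the inward unit normal. On $P_S$ we have
$w_s=0$ and $\partial w_s=1$. On $\{y=h\}$ the integrand is $O_s(h^\sigma)$ and is
supported on a set of area $O(h^{-n})$. Letting $h\to0$, we are left with
$\int_{P_S}y^s\,dA$, and Lemma \ref{lem:beta} applies.
\end{proof}

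\section{Counting}\label{sec:counting}

Let $N(T):=\#\{S:1/r_S<T\}$, which equals $N_\cP(T)$ for large $T$. Fix a smooth
function $\psi\ge0$ of total mass $1$, supported in $[-1,1]$, and put
\[
 \widetilde N_\eps(T):=\int_\R\psi(v)\,N(Te^{\eps v})\,dv .
\]
We deduce Theorem \ref{thm:main} from the following smoothed count.

\begin{theorem}\label{thm:smooth}
There are real constants $c_0,\dots,c_k$ such that, for all large $T$ and
uniformly in $0<\eps\le1$,
\[
 \widetilde N_\eps(T)=\sum_{j=0}^kc_jT^{s_j}
 +O\big(\eps T^\delta+\eps^{-n/2}T^{n/2}\log T+T^{n/2}\log^2T\big).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}
Since $N$ is nondecreasing,
\[
 \widetilde N_\eps(Te^{-\eps})\le N(T)\le\widetilde N_\eps(Te^{\eps}).
\]
Replacing $T$ by $Te^{\pm\eps}$ changes the main terms by $O(\eps T^\delta)$, so
$N(T)$ also satisfies the estimate of Theorem \ref{thm:smooth}. The choice
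$\eps=(T^{n/2-\delta}\log T)^{2/(n+2)}$ gives \eqref{eq:main}.

Clearly $c_0\ge0$. To exclude $c_0=0$, we use the classical comparison between
the radii of a packing and the dimension of its residual set (cf.\ \cite{Tri}).
If $c_0=0$, then $N(T)\ll T^\alpha$ for some $\alpha<\delta$. By (B), it follows
that $\sum_Sr_S^{\,\beta}<\infty$ for some $\beta$ with $n-1<\beta<\delta$, and
that $\Lambda$ has Lebesgue measure zero. For small $h$, the Euclidean
$h$-neighborhood of $\Lambda$ meets $B_S$ only within distance $h$ of $S$, hence
in a set of volume
\[
 \ll r_S^{\,n-1}\min(r_S,h)\le r_S^{\,\beta}\,h^{n-\beta}.
\]
The whole neighborhood therefore has volume $O(h^{n-\beta})$. Thus $\Lambda$ is
covered by $O(h^{-\beta})$ balls of radius $2h$, which gives $\delta\le\beta$, a
contradiction. \qed

\subsection{Inserting the Resolvent}
The collars lie in a bounded subset of $\R^{n+1}$. Fix
$\chi\in C_c^\infty(\R^{n+1})$ equal to $1$ on all the collars and on a
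neighborhood of $\Lambda$. Define
\[
 f_s:=(\Delta-\lambda)(\chi y^s)=y^s\big(\Delta\chi-2sy\,\partial_y\chi\big),
 \qquad E_s:=(\chi y^s)^\Gamma,\qquad F_s:=f_s^{\,\Gamma}.
\]

\begin{lemma}\label{lem:eis}
\leavevmode
\begin{enumerate}
\item[(i)] The map $s\mapsto F_s\in L^2(M)$ is holomorphic for $\sigma>n/2-1$. For
$\sigma$ in a compact part of this range, $\|F_s\|\ll1+|s|$.
\item[(ii)] For $\sigma>n$, we have $E_s\in L^2(M)$ and $E_s=R(s)F_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $f_s$ are supported in a fixed compact set
$K\subset\HH\cup\Omega$. By (A), the number of $\gamma$ with $\gamma z\in K$ is
bounded independently of $z$. By Cauchy--Schwarz and unfolding,
$h\mapsto h^\Gamma$ is therefore a bounded map from $L^2(K\cap\HH)$ to $L^2(M)$.
The claim follows, since $|f_s|\ll(1+|s|)y^{\sigma+1}$, and $y^{\sigma+1}$ is in
$L^2(K\cap\HH)$ for $\sigma>n/2-1$.

(ii) Let $o=(0,1)$. From $\cosh\dist(z,o)=(|x|^2+y^2+1)/(2y)$ we see that
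$y\ll e^{-\dist(z,o)}$ on the support of $\chi$. The unit balls about the points
$\gamma o$ have bounded overlap, so
\[
 |E_s(z)|\ll_\sigma\sum_{\gamma\in\Gamma}e^{-\sigma\dist(z,\gamma o)}
 \ll_\sigma\int_\HH e^{-\sigma\dist(z,z')}\,dV(z').
\]
The last integral is finite for $\sigma>n$ and does not depend on $z$. Thus $E_s$
is bounded. It is also in $L^1(M)$, because $\chi y^s\in L^1(\HH)$. Hence it is
in $L^2(M)$. The series for $E_s$ and $F_s$ converge in
$L^1_{\mathrm{loc}}(\HH)$, so $(\Delta-\lambda)E_s=F_s$ as distributions. By (C),
$E_s=R(s)F_s$.
\end{proof}

\begin{proposition}[Main identity]\label{prop:identity}
For $\sigma>n$,
\begin{equation}\label{eq:identity}
 I(s)\,\zeta(s)=\big(R(s)F_s,\Psi_s\big).
\end{equation}
Consequently $\zeta$ extends holomorphically to $\sigma>n/2$, apart from at most
simple poles at $s_0,\dots,s_k$, and
\begin{equation}\label{eq:bound}
 |\zeta(s)|\ll\frac{|s|^{n/2+1}}{|\nu|\,d(s)}\qquad(n/2<\sigma\le n+1).
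\end{equation}
\end{proposition}

\begin{proof}
Since $\Psi_s$ is bounded and $\chi y^s\in L^1(\HH)$, we may unfold. As $\chi=1$
on the collars, Lemma \ref{lem:eis}(ii) and Proposition \ref{prop:collar}(ii) give
\[
 \big(R(s)F_s,\Psi_s\big)=(E_s,\Psi_s)=\int_\HH\chi y^s\,\Psi_s\,dV
 =\sum_{S\in\cP}\int_{D_S}y^s\,\Psi_s\,dV=I(s)\,\zeta(s).
\]
Now $1/I(s)$, $F_s$ and $\Psi_s$ are holomorphic for $\sigma>n/2$, of sizes
$O(|s|^{n/2})$, $O(|s|)$ and $O(1)$ in the strip. The remaining assertions follow
from Lemma \ref{lem:resolvent} and Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}\label{ss:smooth}
Let $\widehat\psi(s)=\int\psi(v)e^{sv}\,dv$. For bounded $\sigma$ and every $A>0$,
we have $\widehat\psi(\eps s)\ll_A(1+\eps|t|)^{-A}$. Also
$\widehat\psi(\eps s_j)=1+O(\eps)$. For $\sigma>n$,
\[
 \int_0^\infty N(T)\,T^{-s-1}\,dT=\frac{\zeta(s)}s,
 \qquad\text{so}\qquad
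 \int_0^\infty\widetilde N_\eps(T)\,T^{-s-1}\,dT
 =\widehat\psi(\eps s)\,\frac{\zeta(s)}s .
\]
Mellin inversion gives
\[
 \widetilde N_\eps(T)=\frac1{2\pi i}\int_{\sigma=n+1}
 \widehat\psi(\eps s)\,\zeta(s)\,T^s\,\frac{ds}s .
\]
Take $T$ so large that $2/\log T\le s_k-n/2$, and move the contour to the line
$\sigma=n/2+1/\log T$. This is permitted by \eqref{eq:bound} and the decay of
$\widehat\psi$. The residues contribute
\[
 \sum_{j=0}^kc_j\,\widehat\psi(\eps s_j)\,T^{s_j}
 =\sum_{j=0}^kc_jT^{s_j}+O(\eps T^\delta),
 \qquad c_j:=\frac1{s_j}\Res_{s=s_j}\zeta(s).
\]
The $c_j$ are real because $\zeta$ is real on the real axis.

On the new line, $|T^s|=eT^{n/2}$ and $|\nu|\ge d(s)=1/\log T$. So by
\eqref{eq:bound}, $\zeta(s)/s$ is $O(\log^2T)$ for $|t|\le1$, and is
$O(|t|^{n/2-1}\log T)$ for $|t|\ge1$. Since
\[
 \int_1^\infty t^{n/2-1}(1+\eps t)^{-n}\,dt\ll\eps^{-n/2},
\]
the remaining integral is $O(T^{n/2}\log^2T+\eps^{-n/2}T^{n/2}\log T)$. \qed

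\medskip
This completes the proof of Theorems \ref{thm:KL} and \ref{thm:main} for bounded
packings.

\begin{remark}\label{rmk:loglog}
Although Theorem \ref{thm:KL} does not require it, averaging in $t$ replaces
$\log T$ by $\log\log T$ in \eqref{eq:main}. Let $|t_0|\ge2$, and let $J$ be the
segment $\sigma=n/2+1/\log T$, $|t-t_0|\le1/2$. Apply Cauchy's formula on the
circle of radius $3/4$ about $n/2+it_0$. For $s\in J$, it writes $F_s$ and
$\Psi_s$ as integrals, with bounded kernels, of vectors independent of $s$, whose
norms are $O(|t_0|)$ and $O(1)$ respectively. For two fixed vectors $F$ and
$\Psi$, the spectral theorem gives
$(R(s)F,\Psi)=\int(\kappa-\lambda)^{-1}\,dm(\kappa)$, where $m$ is a complex
measure on the spectrum of total variation at most $\|F\|\,\|\Psi\|$. The
factorization in the proof of Lemma \ref{lem:resolvent} shows that
$\int_J|\kappa-\lambda|^{-1}\,dt\ll|t_0|^{-1}\log\log T$, uniformly in $\kappa$.
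Hence $\int_J|\zeta(s)|\,dt\ll|t_0|^{n/2}\log\log T$. The second error term in
Theorem \ref{thm:smooth} becomes $\eps^{-n/2}T^{n/2}\log\log T$, and we take
$\eps=(T^{n/2-\delta}\log\log T)^{2/(n+2)}$.
\end{remark}

\section{Periodic Packings}\label{sec:periodic}

Suppose now that $\cP$ is periodic, with translation group $L<\Gamma$. Then
$\infty\in\Lambda$, so each ball is either bounded or a Euclidean half-space. By
disjointness, there are at most two half-spaces, and each is preserved by $L$. A
bounded ball is disjoint from its nontrivial $L$-translates. Thus the bounded
balls have bounded radii, and their $L$-orbits embed disjointly in a compact part
of $\R^n/L$. Define $\zeta$ and $N$ by summing over these orbits. As before,
$\zeta(s)$ converges for $\sigma\ge n$, and $N_\cP-N$ is bounded. Proposition
\ref{prop:collar}(i) is unchanged, and part (ii) holds for every bounded ball.

\textbf{The Cut-off:} Choose $\chi\in C^\infty(\R^{n+1})$ to be $L$-invariant,
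compactly supported modulo $L$, and equal to $1$ on the collars of the bounded
balls and on a neighborhood of $\Lambda\cap\R^n$. Define $f_s$ as before, and
define $E_s$ and $F_s$ by summing over $L\bk\Gamma$. If $Q$ is a fundamental prism
for $L$, then
\[
 E_s=(\mathbf 1_Q\,\chi y^s)^\Gamma,\qquad F_s=(\mathbf 1_Q\,f_s)^\Gamma .
\]
Here $\mathbf 1_Q\chi$ has bounded support, and $\mathbf 1_Qf_s$ is supported in a
compact subset of $\HH\cup\Omega$. So the estimates in the proof of Lemma
\ref{lem:eis} apply as they stand. The equation $(\Delta-\lambda)E_s=F_s$ holds
term by term over $L\bk\Gamma$, and the lemma remains valid. Unfolding to
$L\bk\HH$ replaces \eqref{eq:identity} by
\[
 I(s)\,\zeta(s)=\big(R(s)F_s,\Psi_s\big)-\sum_Sp_S(s),\qquad
 p_S(s):=\int_{L\bk D_S}\chi\,y^s\,u_s(\rho)\,dV,
\]
where the sum runs over the half-spaces.

\textbf{The Half-spaces:} Choose Euclidean coordinates $x=(x',x_n)$ with
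$B_S=\{x_n>0\}$. Then $x_n=y\sinh\rho$ on $D_S$, so
\[
 p_S(s)=\int_0^1u_s(\rho)\cosh\rho\int_{L\bk\R^{n-1}}\int_0^\infty
 \chi(x',y\sinh\rho,y)\,y^{s-n}\,dy\,dx'\,d\rho .
\]
The hyperplane $\{x_n=0\}$ lies in $\Lambda$. Hence $L\bk\R^{n-1}$ is compact, and
there is a $y_0>0$ such that $\chi=1$ in this integral for $y\le y_0$. Also
$\chi=0$ for large $y$. Splitting the integral at $y_0$ gives
\[
 p_S(s)=\frac{g_1(s)}{s-n+1}+g_2(s),
\]
with $g_1$ and $g_2$ entire and bounded in vertical strips. Since $1/I$ vanishes
at $n-1$, the quotient $p_S/I$ is holomorphic and $O(|s|^{n/2})$ for
$n/2<\sigma\le n+1$. The continuation of $\zeta$ and the bound \eqref{eq:bound}
therefore persist.

The arguments of \S\ref{ss:smooth} and \S\ref{ss:main} now apply without change,
with volumes measured in $\R^n/L$ in the proof that $c_0>0$. There the half-spaces
add only $O(h)$ to the volume of the $h$-neighborhood of $\Lambda$. This completes
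the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{DOP00}

\bibitem[Bow93]{Bow} B.~H. Bowditch, \emph{Geometrical finiteness for hyperbolic
groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

\bibitem[Boy82]{Boyd} D.~W. Boyd, \emph{The sequence of radii of the Apollonian
packing}, Math. Comp. \textbf{39} (1982), 249--254.

\bibitem[CdV81]{CdV} Y.~Colin de Verdi\`ere, \emph{Une nouvelle d\'emonstration du
prolongement m\'eromorphe des s\'eries d'Eisenstein}, C. R. Acad. Sci. Paris
\textbf{293} (1981), 361--363.

\bibitem[DOP00]{DOP} F.~Dal'bo, J.-P. Otal, and M.~Peign\'e, \emph{S\'eries de
Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. \textbf{118}
(2000), 109--124.

\bibitem[Edw26]{Edw} S.~C. Edwards, \emph{Counting circles in Kleinian circle
packings}, arXiv:2611.16328.

\bibitem[GM12]{GM} C.~Guillarmou and R.~Mazzeo, \emph{Resolvent of the Laplacian
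on geometrically finite hyperbolic manifolds}, Invent. Math. \textbf{187} (2012),
99--144.

\bibitem[KK23]{KK} M.~Kapovich and A.~Kontorovich, \emph{On superintegral Kleinian
sphere packings, bugs, and arithmetic groups}, J. Reine Angew. Math. \textbf{798}
(2023), 105--142.

\bibitem[KKL22]{KKL} D.~Kelmer, A.~Kontorovich, and C.~Lutsko, \emph{Sarnak's
spectral gap question}, arXiv:2210.13969.

\bibitem[KL22]{KL} A.~Kontorovich and C.~Lutsko, \emph{Effective counting in
sphere packings}, arXiv:2205.13004.

\bibitem[KO11]{KO} A.~Kontorovich and H.~Oh, \emph{Apollonian circle packings and
closed horospheres on hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{24}
(2011), 603--648.

\bibitem[LO13]{LO} M.~Lee and H.~Oh, \emph{Effective circle count for Apollonian
packings and closed horospheres}, Geom. Funct. Anal. \textbf{23} (2013), 580--621.

\bibitem[LP82]{LP} P.~D. Lax and R.~S. Phillips, \emph{The asymptotic distribution
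of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal.
\textbf{46} (1982), 280--350.

\bibitem[Pat76]{Pat} S.~J. Patterson, \emph{The limit set of a Fuchsian group},
Acta Math. \textbf{136} (1976), 241--273.

\bibitem[Str83]{Str} R.~S. Strichartz, \emph{Analysis of the Laplacian on the
complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\bibitem[Sul84]{Sul84} D.~Sullivan, \emph{Entropy, Hausdorff measures old and new,
and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153}
(1984), 259--277.

\bibitem[Sul87]{Sul87} D.~Sullivan, \emph{Related aspects of positivity in
Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem[Tri84]{Tri} C.~Tricot, \emph{A new proof for the residual set dimension
of the Apollonian packing}, Math. Proc. Cambridge Philos. Soc. \textbf{96} (1984),
413--423.

\bibitem[Tuk84]{Tuk} P.~Tukia, \emph{The Hausdorff dimension of the limit set of a
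geometrically finite Kleinian group}, Acta Math. \textbf{152} (1984), 127--140.

\bibitem[Vin14]{Vin} I.~Vinogradov, \emph{Effective bisector estimate with
application to Apollonian circle packings}, Int. Math. Res. Not. (2014),
3217--3262.

\end{thebibliography}

\end{document}
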